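\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pin}{\partial_{\rm in}}
\newcommand{\gh}{\mathfrak g}

\begin{document}

\title{\textbf{Pure foliated states of the Ising model on the Lobachevsky plane at all temperatures below the critical one}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that at every temperature below the critical one, every sufficiently sparse family of geodesics defines a pure Gibbs state of the Ising model on the Lobachevsky plane, with rigid interfaces along these geodesics. For one geodesic this proves the extremality conjecture of Series and Sinai, in the whole region of phase coexistence. The required sparseness is uniform at low temperatures, and it has to grow near the critical point.
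\end{abstract}

\section{Introduction}

On a Cayley tree the Ising model has a continuum of pure interface states at every temperature below the critical one \cite{BG}. The proof rests on a recursion. That tool is lost on the tessellation $\mathcal L_{p,q}$, $1/p+1/q<1/2$, of the Lobachevsky plane $\mathcal L$ by regular $p$-gons meeting $q$ at a vertex. Interface states on these graphs have been studied by contour estimates, and hence at very low temperatures. Series and Sinai \cite{SS} attached to each geodesic a Gibbs state with a rigid interface, and conjectured that these states are extremal. Gandolfo, Ruiz and Shlosman \cite{GRS} passed to infinite families of geodesics of positive density. They showed that the interfaces stay rigid if the geodesics are far apart and the temperature is low, and they named the resulting states \emph{foliated}. Their theorem is an estimate in finite boxes, which leaves convergence and extremality open.

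More recently, D'Achille, Coquille and Le Ny \cite{DCL} proved these two properties at low temperature for boundary conditions in which each site has few frustrated bonds, compared with the isoperimetric constant. Vereecke \cite{V} deduced that, for $p\ge5$ and $q$ large, an uncountable subfamily of the Series--Sinai states is extremal at low temperature. The statement for all geodesics appears there as an open conjecture.

Our aim is to remove the restrictions on the lattice, the geodesics and the temperature. The main result, Theorem \ref{main}, says that for every $\beta_1>\beta_c$ there is a distance $L$ with the following property. For all $\beta\ge\beta_1$, every family of geodesics at mutual distances at least $L$ defines a thermodynamic limit. This limit is extremal, it is exponentially close to the $(+)$- or the $(-)$-phase away from the geodesics, and it determines the family. A single geodesic satisfies the hypothesis trivially, so the Series--Sinai conjecture holds for all $\beta>\beta_c$. This range is optimal, because the Gibbs state is unique for $\beta\le\beta_c$ \cite{H2}. Nor can $L$ be independent of $\beta_1$: for any given well separated family of positive density, the thermodynamic limit fails to exist just above $\beta_c$ (Theorem \ref{converse}).

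The contour estimates are replaced by a stability property of the $(+)$-phase, valid for all $\beta>\beta_c$ (Theorem \ref{stable}). It implies in particular that the susceptibility of this phase is finite. Several ingredients of its proof come from percolation. That a finite set in hyperbolic space has many extreme points follows from the work of Benjamini and Eldan \cite{BE}, and Hutchcroft \cite{H1} combined this with mass transport. Embedded branching processes were used in this geometry by Lalley \cite{La}. Hermon and Hutchcroft \cite{HH} controlled finite Bernoulli clusters on nonamenable graphs by counting the edges which would join them to infinity. We combine such a count with the relative entropy of an exploration, a device used in \cite{DM}. The passage from one phase to many interfaces is a finite-size criterion in the spirit of Dobrushin and Shlosman \cite{DS}.

Section 2 collects the geometry, and Section 3 treats the $(+)$-phase. In Section 4 we construct the foliated states. Section 5 deals with the vicinity of the critical point, and Section 6 extends the results to the Cayley graphs of \cite{SS}.

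\section{Geodesics and half-planes}

The plane $\mathcal L$ has curvature $-1$ and metric $d$. Let $V$ be the set of sites of $\mathcal L_{p,q}$, let $T$ be its symmetry group, and fix $o\in V$. Fix $a\ge1$, larger than the edge length, such that every point is within distance $a$ of a site, and put $\Delta=10a$. The letters $c,C$ denote positive constants, which depend only on the lattice unless we say otherwise. A disc of radius $t$ contains at most $Ce^t$ sites.

Half-planes are closed. A subset of $\mathcal L$ is often identified with its set of sites, and with the graph they induce. For $A\subset V$, let $\partial A$ be the set of edges leaving $A$, and $\pin A$ the set of their ends in $A$. The lattice is nonamenable: $|\partial A|\ge\iota|A|$ for all finite $A$, with $\iota>0$.

Given points $x\ne y$, parametrize the geodesic through them as $x_t$, with $x_0=x$ and $x_{d(x,y)}=y$. Let $\pi(z)$ be the parameter of the orthogonal projection of $z$ on it, and put
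\[
H_t=H_t(x,y)=\{z:\pi(z)\le t\}.
\]
Two elementary facts will be used constantly.
\begin{itemize}
\item[(G1)] If $\pi(z')\ge\pi(z)+1$, the segment $[z,z']$ passes within distance $2$ of each $x_t$ with $\pi(z)\le t\le\pi(z')$.
\item[(G2)] If $d(x,y)>t$ and $[z,y]$ passes within distance $t$ of $x$, then $z\in H_t(x,y)$.
\end{itemize}
In (G1) the worst case is that of two ideal points on the same side, where the $\sinh$ of the distance is at most $\coth\frac12$. Fact (G2) holds because $\{\pi>t\}$ is convex.

\begin{lemma}\label{basic}
(a) For every $r$ there is $k$ such that any two sites of a half-plane $P$, at distance at most $r$, are joined inside $P$ by a path of at most $k$ edges.

(b) For every half-plane $P_0$ there is $r$ such that, for every half-plane $P$ and point $z\in P$, some $g\in T$ satisfies $gP_0\subset P$ and $d(go,z)\le r$.

(c) If $K\subset V$ is finite and connected, at most $C|K|$ sites lie within distance $1$ of its convex hull $\conv K$.
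\end{lemma}

\begin{proof}
(a) Every site of $P$ has an edge within angle $\pi/3$ of the direction pointing away from the boundary of $P$. Along it, the $\sinh$ of the distance to the boundary grows by at least a fixed amount. So both sites reach any prescribed depth in boundedly many steps. Join them there by a curve of bounded length, and follow the curve by a lattice path.

(b) We may suppose that $z$ is on the boundary of $P$. The pairs of endpoints of axes of translations in $T$ are dense among pairs of points of the absolute. Hence some $g$ maps $P_0$, with its arc at infinity, into the interior of $P$. This persists under small changes of $(P,z)$, and these pairs form a compact set modulo $T$.

(c) The hull has area at most $\pi|K|$. Its perimeter is at most $2a|K|$, as one sees by walking around a spanning tree. So its $2$-neighborhood has area at most $C|K|$.
\end{proof}

The next lemma says that a positive fraction of any finite set is exposed to infinity.

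\begin{lemma}\label{exposed}
Let $P_0$ be a half-plane and $o_0\in P_0$ a site. There are $c$ and $k$, depending on $(P_0,o_0)$, with the following property. For every closed convex set $F$, possibly empty, and every finite set $K$ of sites outside $F$, there are at least $c|K|$ elements $g_i\in T$ such that
\begin{itemize}
\item the half-planes $g_iP_0$ are disjoint from each other and from $\conv(F\cup K)$;
\item the sites $g_io_0$ are joined to $K$ by vertex-disjoint paths, which avoid $F$ and have at most $k$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K'$ be the set of sites reached from $K$ by paths of at most $k_0$ edges avoiding $F$. Let $\hat F$ be the closed convex hull of $F\cup K'$. Each $x\in K$ lies in a half-plane disjoint from $F$. By Lemma \ref{basic}(a), for suitable $k_0$ the set $\hat F\setminus F$ contains a unit disc at bounded distance from $x$. So its area is at least $c|K|$.

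Let $Z\subset K'$ be a minimal set which generates $\hat F$ together with $F$. Adding one point to a convex set enlarges its hull by a part of a triangle, of area at most $\pi$. Hence $|Z|\ge c|K|$.

By minimality, each $z\in Z$ lies on the boundary of a half-plane $P_z$ meeting $\hat F$ only at $z$. Let $P'_z\subset P_z$ be the half-plane obtained by moving $P_z$ a unit distance along its normal at $z$. If $w\in P_z'\cap P'_{z'}$, then (G1) gives $d(w,z')\ge d(w,z)+d(z,z')-4$, and the same with $z,z'$ exchanged. So $d(z,z')\le4$. Keep a fixed fraction of $Z$, consisting of points far from each other. For each of them, Lemma \ref{basic}(b) puts a copy of $P_0$ in $P_z'$, and Lemma \ref{basic}(a) joins the copy of $o_0$ to $z$ inside $P_z$.
\end{proof}

Let $\ell$ be the axis of a translation $\tau\in T$. Choose a finite connected set $S_0$ which meets $\tau S_0$, and whose $\tau$-translates cover all sites within distance $a$ of $\ell$. We write
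\[
S_n=\bigcup_{|k|\le n}\tau^kS_0,\qquad n\le\infty .
\]
Every lattice path crossing $\ell$ meets $S_\infty$.

\begin{lemma}\label{axes}
There are finitely many pairs $(\ell,P)$, each consisting of an axis and a half-plane at distance at least $1$ from it, with the following property. For all but finitely many sites $y$, one of these pairs is such that $y\in P$ and $\ell$ separates $y$ from $H_{2\Delta}(o,y)$.
\end{lemma}

\begin{proof}
Given a point of the absolute, take an axis whose endpoints are close to it on its two sides. Then take a much smaller half-plane $P$ around that point. Finitely many such $P$ cover the absolute.
\end{proof}

\section{Stability of the $(+)$-phase}

\subsection{The model}

Let $\mu_\Lambda^\eta$ be the measure with weight $\exp\{\beta\sum_{u\sim v}\sigma_u\sigma_v\}$ in a finite box $\Lambda\subset V$, with boundary condition $\eta$. Let $m^*(\beta)$ be the spontaneous magnetization, and $\beta_c=\inf\{\beta:m^*>0\}$. For $U\subset V$, let $m_U(z)$ be the magnetization at $z$ in the $(+)$-state of the graph $U$, the edges leaving $U$ being deleted. It increases with $U$ and $\beta$.

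We use freely the FKG and Griffiths inequalities and the FK representation \cite{Gr}. We also use that $\chi(\beta)=\sum_y\langle\sigma_o\sigma_y\rangle$ is finite for $\beta<\beta_c$ and diverges as $\beta\uparrow\beta_c$ \cite{ABF,DT}.

We need one inequality of Lebowitz type \cite{Le}. On a finite graph, for external fields $h,k\ge0$ which may depend on the site,
\begin{equation}\label{leb}
\langle\sigma_y;\sigma_z\rangle_{h+k}\le\langle\sigma_y;\sigma_z\rangle_{h-k}.
\end{equation}
Here is the argument of Ellis and Monroe \cite{EM}. Take independent copies $\sigma^1,\sigma^2$ in the field $h+k$ and $\sigma^3,\sigma^4$ in the field $h-k$. Make the orthogonal change of variables
\begin{align*}
2\xi^1&=\sigma^1+\sigma^2+\sigma^3+\sigma^4,& 2\xi^2&=\sigma^1+\sigma^2-\sigma^3-\sigma^4,\\
2\xi^3&=\sigma^1-\sigma^2+\sigma^3-\sigma^4,& 2\xi^4&=-\sigma^1+\sigma^2+\sigma^3-\sigma^4.
\end{align*}
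The field term becomes $2h\xi^1+2k\xi^2$, and all the single-site moments of $\xi$ are nonnegative. Expanding the exponential shows that all moments are nonnegative. The right side of (\ref{leb}) minus the left side equals $\langle\xi^3_y\xi^4_z+\xi^4_y\xi^3_z\rangle$.

For $S\subset V$, let $\mu_\Lambda^{S,\pm}$ be the state in $\Lambda\setminus S$ with spins $\pm$ on $S$ and $+$ on the rest of the complement. The \emph{influence} of $S$ on $y$ in the $(+)$-phase is
\[
u_S(y)=\sup_\Lambda\tfrac12\left[\mu_\Lambda^{S,+}(\sigma_y)-\mu_\Lambda^{S,-}(\sigma_y)\right].
\]
It increases with $S$. By (\ref{leb}), the difference $\langle\sigma_y\rangle_{h+k}-\langle\sigma_y\rangle_{h-k}$ decreases in $h$. So the supremum is an increasing limit as $\Lambda\uparrow V$.

\begin{theorem}\label{stable}
Let $J\subset(\beta_c,\infty)$ be a compact interval. There is $C=C(J)$ such that, for $\beta\in J$ and every finite connected set $S$,
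\[
\sum_{y\in V}u_S(y)\le C|S|.
\]
\end{theorem}

The proof occupies the next three subsections. There $\beta\in J$, and constants may depend on $J$.

\subsection{Order in a half-plane}

\begin{lemma}\label{order}
There is $m_0>0$ such that $m_P(z)\ge m_0$ for every half-plane $P$ and every site $z\in P$. Moreover, for every finite set $A$,
\begin{equation}\label{touch}
\sum_{xy\in\partial A,\ x\in A}m_{V\setminus A}(y)\ge c|A|.
\end{equation}
\end{lemma}

\begin{proof}
We may take $\beta=\min J$. Let $\beta'<\beta_c$, let $\phi_U$ be the free FK measure on $U$ at $\beta'$, and let $K$ be the cluster of $o$. Under $\phi_V$ it has mean size $\chi(\beta')$.

Fix a half-plane $P_*\ni o$ with no site on its boundary, and let $k_*$ be the path length which Lemma \ref{exposed} gives for $(P_*,o)$. Call $x\in K$ exposed if $K$ misses some $gP_*$ with $go$ within graph distance $k_*$ of $x$. At least $c|K|$ sites of $K$ are exposed. Let each exposed site send a unit mass to every site of its cluster. The mass transport principle gives $\phi_V[|K|;\,o\text{ exposed}]\ge c\chi(\beta')$. So there is a half-plane $P_0\ni o$, from a finite list independent of $\beta'$ and with no site on its boundary, such that
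\[
\phi_{P_0}[|K|]\ge\phi_V[|K|;\,K\subset P_0]\ge c\chi(\beta').
\]
The first inequality holds because $\phi_U(K=A)$ is the product of $\phi_U(\partial A\text{ is closed})$ and a factor independent of $U$. It therefore decreases as $U\supset A$ grows.

Let $k$ be the path length of Lemma \ref{exposed} for $(P_0,o)$. Sample $\phi_{P_0}$, and mark the sites of $P_0$ independently with probability $\varepsilon$. Open in addition all edges of $P_0$ within graph distance $k$ of a mark. For small $\varepsilon$, independent of $\beta'$, the added edges are dominated by Bernoulli percolation with parameter $\tanh(\beta-\beta_c)$. The resulting configuration is then dominated by the free FK measure on $P_0$ at $\beta$. (Split each edge into two parallel edges, with couplings $\beta'$ and $\beta-\beta'$.) Let $s_n$ be the probability that $o$ is joined in this configuration to at least $n$ sites.

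Condition on $K$ and apply Lemma \ref{exposed}, with $F$ the closure of $\mathcal L\setminus P_0$. We get $N\ge c|K|$ disjoint copies of $P_0$ inside $P_0\setminus K$, attached to distinct sites of $K$. On these copies the conditional FK measure dominates the product of their free measures. Hence
\[
s_{n+1}\ge1-\phi_{P_0}\big[(1-\varepsilon s_n)^N\big],\qquad s_1=1 .
\]
Choose $\beta'$ so close to $\beta_c$ that $\varepsilon\phi_{P_0}[N]>1$. Then $\inf s_n>0$, and so $m_{P_0}(o)>0$.

The bound for all $P$ and $z$ follows from Lemma \ref{basic}(a,b) and Griffiths' inequality. For (\ref{touch}), apply Lemma \ref{exposed} to $A$, and follow each path from its half-plane until it first meets $A$.
\end{proof}

\subsection{Absence of wetting}

Let $S\subset\Lambda$ be finite. Contract $S$ to one vertex and $V\setminus\Lambda$ to another one, the ghost $\gh$. Let $\phi$ be the FK measure on this graph, and put
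\[
\mathcal D=\{S\not\leftrightarrow\gh\},\qquad Q=\phi(\,\cdot\mid\mathcal D).
\]
Let $A$ be the cluster of $S$. To sample $\mu_\Lambda^{S,-}$, one samples $A$ from $Q$ and gives it the sign $-$. The other spins then follow the Ising model with $(+)$ boundary condition and with the edges of $\partial A$ deleted.

\begin{lemma}\label{thin}
$Q[|A|]\le C|S|$, uniformly in $\Lambda$.
\end{lemma}

\begin{proof}
Explore $A$ by revealing, one at a time, the edges $e_1,\dots,e_\nu$ which touch the part already found. Then $\nu\le q|A|$. Given the first $t-1$ steps, let $p_t$ and $p_t'$ be the probabilities that $e_t$ is open, under $\phi$ and under $Q$. Let $b_t$ be the conditional $Q$-probability that $e_t$ is pivotal, meaning that opening it destroys $\mathcal D$.

The event that $\mathcal D$ holds with $e_t$ opened is decreasing. The FKG inequality for the conditioned measure $\phi$ therefore gives $p_t'\le p_t(1-b_t)$. Since $p_t\ge\tanh\beta$, we get $p_t-p'_t\ge b_t\tanh\beta$. Every pivotal edge is revealed. Given $A$, an edge $xy\in\partial A$ with $x\in A$ is pivotal with probability at least $m_{V\setminus A}(y)$. By (\ref{touch}),
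\[
Q\Big[\sum_{t\le\nu}(p_t-p_t')\Big]\ge c\,Q[|A|].
\]
On the other hand, the relative entropy of $Q$ with respect to $\phi$ is $-\ln\phi(\mathcal D)\le2\beta q|S|$. The chain rule for entropy and Pinsker's inequality give
\[
2\,Q\Big[\sum_{t\le\nu}(p_t-p_t')^2\Big]\le2\beta q|S|.
\]
By the Cauchy--Schwarz inequality, $c^2Q[|A|]^2\le qQ[|A|]\cdot\beta q|S|$.
\end{proof}

\begin{lemma}\label{dry}
There are a half-plane $P_1$, a site $o_1\in P_1$ and $m_1>0$ such that $\mu_\Lambda^{V\setminus P_1,-}(\sigma_{o_1})\ge m_1$ for all $\Lambda$. The pair $(P_1,o_1)$ belongs to a finite list depending only on $J$.
\end{lemma}

\begin{proof}
Let $P_1$ be bounded by an axis $\ell$, with translation $\tau$. Choose half-planes $P^1,\dots,P^n\subset P_1\setminus S_\infty$, all of whose $\tau$-translates are disjoint, and choose sites $y_j\in P^j$. Let $\mu^{S,-}$ be the decreasing limit of $\mu_\Lambda^{S,-}$.

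If $A$ misses $\tau^kP^j$, the conditional mean of the spin at $\tau^ky_j$ is at least $m_0$. At most $|A|$ of these half-planes meet $A$. By Lemma \ref{thin},
\[
\sum_{j\le n}\sum_{|k|\le N}\mu^{S_N,-}(\sigma_{\tau^ky_j})\ge(2N+1)(nm_0-C).
\]
Fix $n\ge2C/m_0$. For $|k|\le N-N_0$ we have $S_N\supset\tau^kS_{N_0}$, so the corresponding term is at most $\mu^{S_{N_0},-}(\sigma_{y_j})$. Letting $N\to\infty$ gives $\sum_j\mu^{S_{N_0},-}(\sigma_{y_j})\ge nm_0/2$. Each term decreases in $N_0$, so one of them stays at least $m_0/2$. Take the corresponding $y_j$ for $o_1$. Since $S_\infty$ separates it from $V\setminus P_1$, the claim follows.
\end{proof}

\subsection{Summability of the influence}

Let $\Lambda$ be the set of sites in a disc, let $A\subset\Lambda$ be connected, and put $F=\conv A$. Let $\mathbb G$ be the graph $V\setminus F$, with $V\setminus\Lambda$ contracted to a ghost $\gh$ carrying the spin $+$.

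\begin{lemma}\label{hole}
If $x\in\Lambda\setminus F$ has a neighbor in $F$, then
\[
\sum_{y:\,d(y,F)>1}\langle\sigma_x;\sigma_y\rangle_{\mathbb G}\le C.
\]
\end{lemma}

\begin{proof}
We use random currents and their backbones \cite{AF,ADS}. A current $\mathbf n$ has weight $w(\mathbf n)=\prod_e\beta^{\mathbf n_e}/\mathbf n_e!$. Its sources $\partial\mathbf n$ are the vertices of odd total current. Let $Z(\mathbb G)$ be the total weight of the sourceless currents.

We need two consequences of the switching lemma. The first is
\begin{equation}\label{sw1}
\langle\sigma_x;\sigma_y\rangle_{\mathbb G}=Z(\mathbb G)^{-2}\sum_{\partial\mathbf n=\{x,y\},\ \partial\mathbf n'=\varnothing}w(\mathbf n)w(\mathbf n')\,\mathbf 1\{x\not\leftrightarrow\gh\text{ in }\mathbf n+\mathbf n'\}.
\end{equation}
For the second, let $\mathbb G_1$ be obtained from $\mathbb G$ by deleting edges. Let $\mathbf n_1,\mathbf n'$ be independent sourceless currents on $\mathbb G_1$ and $\mathbb G$. Then $\langle\sigma_B\rangle_{\mathbb G_1}\langle\sigma_B\rangle_{\mathbb G}$ is the probability that every cluster of $(\mathbf n_1+\mathbf n')|_{\mathbb G_1}$, other than that of $\gh$, contains an even number of points of $B$.

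The backbone of $\mathbf n$ starts at $x$. At the current site it inspects the uninspected edges in a fixed order, and crosses the first odd one. It stops on reaching $y$ or $\gh$. For a possible initial part $\varkappa$, let $\bar\varkappa$ be the set of inspected edges. Put $\mathbb G_\varkappa=\mathbb G\setminus\bar\varkappa$ and
\[
\varrho(\varkappa)=(\sinh\beta)^{|\varkappa|}(\cosh\beta)^{|\bar\varkappa|-|\varkappa|}\,Z(\mathbb G_\varkappa)/Z(\mathbb G).
\]
Suppose $\varkappa$ ends at $z$. The currents with sources $\{x,y\}$ whose backbone begins with $\varkappa$ have total weight at most $Z(\mathbb G)\varrho(\varkappa)\langle\sigma_z\sigma_y\rangle_{\mathbb G_\varkappa}\le Z(\mathbb G)\varrho(\varkappa)$. The same decomposition with sources $\{x,\gh\}$ gives, for each $j$,
\begin{equation}\label{mass}
\sum_{|\varkappa|=j,\ \gh\notin\varkappa}\varrho(\varkappa)\langle\sigma_z\rangle_{\mathbb G_\varkappa}\le\langle\sigma_x\rangle_{\mathbb G}\le1.
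\end{equation}

\textbf{Step 1.} In (\ref{sw1}) the backbone $\varkappa$ goes from $x$ to $y$ and avoids $\gh$. Given $\varkappa$, the restriction $\mathbf n_1$ of $\mathbf n$ to $\mathbb G_\varkappa$ is a sourceless current. We claim that
\begin{equation}\label{gain}
\mathbb P(\varkappa\not\leftrightarrow\gh\text{ in }\mathbf n_1+\mathbf n')\le Ce^{-c|\varkappa|}.
\end{equation}
Apply Lemma \ref{exposed} to $F$, the sites of $\varkappa$, and $(P_1,o_1)$. It gives $n\ge c|\varkappa|$ disjoint half-planes, with base sites $y_i$ joined to $\varkappa$ by disjoint paths $\zeta_i$ of at most $k$ edges.

Let $\sigma,\sigma'$ be independent Ising configurations on $\mathbb G_\varkappa$ and $\mathbb G$. Condition on both outside the $i$-th half-plane. By Lemma \ref{dry}, $\sigma_{y_i}$ and $\sigma'_{y_i}$ are then independent, with means at least $m_1$. Let $N$ be the number of the $y_i$ joined to $\gh$ in $(\mathbf n_1+\mathbf n')|_{\mathbb G_\varkappa}$. Expanding the product and using the switching lemma, we get
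\[
(1-m_1^2/2)^n\ge\mathbb E\prod_i\big(1-\tfrac12\sigma_{y_i}\sigma'_{y_i}\big)
=\mathbb E\Big[2^{-N}\prod_{K}\frac{(3/2)^{n_K}+(1/2)^{n_K}}2\Big]\ge\mathbb E\,2^{-N}.
\]
Here $K$ runs over the clusters not containing $\gh$, and $n_K$ counts the $y_i$ in $K$. Thus $N\ge cn$, except with probability $e^{-cn}$.

Now fix $\mathbf n_1$ and the parities of $\mathbf n'$. The edges of $\mathbf n'$ are then nonzero independently, each with probability at least $1-1/\cosh\beta$. Explore the cluster of $\gh$. Whenever it first touches one of the paths $\zeta_i$, reveal all the edges of that path. With conditional probability at least $b=(1-1/\cosh\beta)^k$ they are all nonzero, and then $\varkappa\leftrightarrow\gh$. So $\mathbb P(N\ge j,\ \varkappa\not\leftrightarrow\gh)\le(1-b)^j$. This proves (\ref{gain}).

\textbf{Step 2.} Call a step of $\varkappa$ a record if it arrives outside the convex hull of $F$ and the earlier sites. The starting site also counts as a record. Let $\varkappa'$ be the part of $\varkappa$ up to its last record $z$, and put $j=|\varkappa'|$.

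Some half-plane contains $z$ and misses both $F$ and the earlier sites. None of its edges is in $\bar\varkappa'$, so $\langle\sigma_z\rangle_{\mathbb G_{\varkappa'}}\ge m_0$. By (\ref{mass}), the weights $\varrho(\varkappa')$ of all such paths of length $j$ sum to at most $1/m_0$.

The endpoint $y$ lies in $\conv(F\cup\varkappa')$. Let $x'\in F$ be a neighbor of $x$, and put $F'=\conv(\varkappa'\cup\{x'\})$. Then $y$ lies on a segment from $F$ to $F'$. The triangle formed by this segment and $x'$ is $1$-thin, so $y$ is within distance $1$ of $F\cup F'$. If $d(y,F)>1$, Lemma \ref{basic}(c) leaves at most $C(j+1)$ choices for $y$. By (\ref{sw1}) and (\ref{gain}), the sum in the lemma is at most $m_0^{-1}\sum_jC(j+1)e^{-cj}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $\Lambda\supset S$ be a disc, and condition $\mu_\Lambda^{S,-}$ on the cluster $A$, which is connected. For $y\notin F=\conv A$, the conditional mean of $\sigma_y$ is at least $\langle\sigma_y\rangle_{\mathbb G}$. Also $\mu_\Lambda^{S,+}(\sigma_y)\le\mu_\Lambda^{F,+}(\sigma_y)$. By (\ref{leb}) the magnetization is concave in a nonnegative field, so
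\[
\mu_\Lambda^{F,+}(\sigma_y)-\langle\sigma_y\rangle_{\mathbb G}\le\beta\sum_{x'x\in\partial F,\ x'\in F}\langle\sigma_x;\sigma_y\rangle_{\mathbb G}.
\]
Sum over the $y$ with $d(y,F)>1$ by Lemma \ref{hole}, and bound the remaining terms trivially. By Lemma \ref{basic}(c) the total is at most $C|A|$. Lemma \ref{thin} finishes the proof.
\end{proof}

\begin{corollary}\label{pure}
For $\beta\in J$ we have $\sum_{y\ne o}u_{H_{2\Delta}(o,y)}(y)\le C(J)$.
\end{corollary}

\begin{proof}
Let $(\ell,P)$ be a pair from Lemma \ref{axes}, and let $Y$ be a set of representatives of the $\tau$-orbits in $V$. Since $S_N\supset\tau^kS_{N_0}$ for $|k|\le N-N_0$, Theorem \ref{stable} gives
\[
(2N-2N_0+1)\sum_{y\in Y}u_{S_{N_0}}(y)\le C(2N+1).
\]
Let $N\to\infty$ and then $N_0\to\infty$. We get $\sum_{y\in Y}u_{S_\infty}(y)\le C$. The half-plane $P$ meets each orbit boundedly many times. Finally, $u_{H_{2\Delta}(o,y)}(y)\le u_{S_\infty}(y)$ whenever $\ell$ separates $y$ from $H_{2\Delta}(o,y)$.
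\end{proof}

\subsection{Low temperatures}

The following estimate is needed only to keep $L$ bounded as $\beta\to\infty$. Constants again depend on the lattice alone.

\begin{lemma}\label{cold}
There is $\beta_0$ such that, for $\beta\ge\beta_0$ and any half-planes $P,P'$ at distance at least $t$ from a site $y$,
\[
u_{P\cup P'}(y)\le e^{-c\beta(t-C)}.
\]
\end{lemma}

\begin{proof}
We may assume $t$ large. Let $A$ now be the set of sites joined to $S$ by paths of minus spins, including $S$. Put $\bar u_S(y)=\sup_\Lambda\mu_\Lambda^{S,-}(y\in A)$. This increases with $S$, and conditioning on $A$ shows that $u_S\le\bar u_S$.

We use the Peierls argument in the following form. Fix a finite set $B$. Consider connected sets $A'$ of minus sites, containing a given site, such that $A'\setminus B$ is not frozen and every edge of $\partial A'$ not touching $B$ leads to a plus site. Flipping $A'\setminus B$ lowers the energy by at least $2\iota|A'|-4q|B|$. So, for $\beta$ large,
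\begin{equation}\label{peierls}
\mathbb P(\text{there is such an }A'\text{ with }|A'|\ge n)\le2e^{4\beta q|B|-\beta\iota n}.
\end{equation}

\textbf{One half-plane.} Move a site near the point of $P$ closest to $y$ to the origin. By (G1) and (G2), $P\subset H_{2\Delta}(o,y)$. Lemma \ref{axes} gives an axis $\ell$, from a finite list, which separates $y$ from $P$ and lies at distance $t'\ge t-C$ from $y$. So it is enough to bound $\bar u_{S_{N_0}}(y)$ uniformly in $N_0$.

Take $S=S_{N+N_0}$. By FKG, the probability that $\tau^ky\in A$ for all $|k|\le N$ has supremum over $\Lambda$ at least $\bar u_{S_{N_0}}(y)^{2N+1}$. The discs of radius $t'/2$ around these sites are disjoint, so on this event $|A|\ge(2N+1)t'/(2a)$. Apply (\ref{peierls}) with $B=S$, and let $N\to\infty$. We obtain $\bar u_P(y)\le e^{-c\beta(t-C)}$.

\textbf{Two half-planes.} Let $U$ be the intersection of the two half-planes $H_{t/2}(y,\cdot)$, taken in the directions of the nearest points of $P$ and $P'$. Let $z\in U$ satisfy $d(y,z)>t/2+2$. By (G1) and (G2), the half-plane $H_{t/2+2}(y,z)$ contains $P\cup P'$. So the first case gives
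\[
\bar u_{P\cup P'}(z)\le e^{-c\beta(d(y,z)-t/2-C)}.
\]
The set $\pin U$ stays at distance at least $t/2-a$ from $y$, and has boundedly many sites in each unit annulus around $y$. Let $B$ be its part within distance $t/2+\varepsilon t$ of $y$, so that $|B|\le C\varepsilon t+C$. Except with probability $e^{-c\beta(\varepsilon t-C)}$, we have $A\cap\pin U\subset B$.

If in addition $y\in A$, the component of $y$ in $A\cap U$ is a set $A'$ as in (\ref{peierls}), with at least $t/(2a)-1$ sites. A small fixed $\varepsilon$ gives the claim.
\end{proof}

\section{Foliated states}

A family $\Gamma$ of complete geodesics is \emph{$L$-separated} if any two of them are at distance at least $L$. In the language of \cite{GRS}, their cross-ratios are at most some $\alpha$ with $\ln\alpha^{-1}\sim L$. A \emph{signed} family carries one of the two alternating assignments of signs to the components of its complement. This defines a configuration $\sigma_\Gamma$, sites on a geodesic getting either sign. The \emph{wall} $W_\gamma$ is the set of sites within distance $a$ of $\gamma$, and $W=\bigcup_{\gamma\in\Gamma}W_\gamma$.

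\begin{theorem}\label{main}
For every $\beta_1>\beta_c$ there are $L,\rho,c_1>0$ such that the following holds for all $\beta\ge\beta_1$ and every $L$-separated signed family $\Gamma$.

\textbf{1.} As $\Lambda\uparrow V$, the states $\mu_\Lambda^{\sigma_\Gamma}$ converge to a Gibbs state $\mu_\Gamma$. The limit depends neither on the sequence of boxes nor on the values of the boundary spins in $W$.

\textbf{2.} The state $\mu_\Gamma$ is extremal.

\textbf{3.} The interfaces are rigid: for every $\Lambda$ and every site $x$, with $s=\sigma_\Gamma(x)$,
\[
\left|\mu_\Lambda^{\sigma_\Gamma}(\sigma_x)-\mu_\Lambda^{s}(\sigma_x)\right|\le2e^{-c_1\beta(d(x,\Gamma)-\rho)}.
\]

\textbf{4.} Different signed families give mutually singular states.
\end{theorem}

The two measures in part 3 are stochastically ordered, so summing over $x$ bounds their total variation distance on any finite set. Midway between two interfaces this gives the error $e^{-c\beta\ln\alpha^{-1}}$ of \cite{GRS}, now for all $\beta\ge\beta_1$.

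We shall prove that influences are summable in the presence of the walls. Away from the walls they decay as in a pure phase. Along a wall they decay slowly, but a wall is one-dimensional and contributes no entropy.

\subsection{Influences in the presence of walls}

Let $S\subset V$. An \emph{$S$-system} consists of a finite set of free sites in $V\setminus S$ and of frozen spins on the rest of $V\setminus S$. The frozen spins must agree with $\sigma_\Gamma$, except at finitely many sites of $W$. The \emph{size} of the system is the number of free and exceptional sites. Let $\nu^\pm$ be its Gibbs measures with $S$ frozen to $\pm$, and put
\[
v_S^N(y)=\sup\tfrac12\left[\nu^+(\sigma_y)-\nu^-(\sigma_y)\right],\qquad v_S=\sup_Nv_S^N.
\]
The first supremum is over $S$-systems of size at most $N$. For $S\subset S'$, let $\kappa^N(S,S')$ be the supremum, over the same systems, of the total variation distance between $\nu^+$ and $\nu^-$ on $\pin S'$. These quantities have three properties.

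\begin{itemize}
\item[(V1)] If $S\subset S'$, then $v_S^N\le v^N_{S'}$. If $S'$ also contains all neighbors of $S$, then $v_S^{N+1}\le v_{S'}^N$.
\item[(V2)] If $S\subset S'$ and $y\notin S'$, then
\[
v_S^N(y)\le\kappa^N(S,S')\,v_{S'}^N(y),\qquad \kappa^N(S,S')\le\sum_{z\in\pin S'}v_S^N(z).
\]
\item[(V3)] In a system of size at most $N$, freezing a free site $w\ne y$, or changing the spin of an exceptional site $w$, changes $\nu^\pm(\sigma_y)$ by at most $2e^{2q\beta}v^N_{S\cup\{y\}}(w)$.
\end{itemize}

Property (V1) follows from FKG. For its second part, either no neighbor of $S$ is free and $S$ has no influence, or the size drops. Property (V2) follows from the Markov property and a monotone coupling. For (V3), consider the measure in which $w$ is free. The change is at most $2\langle\sigma_y;\sigma_w\rangle/\langle\sigma_w;\sigma_w\rangle$. The variance is at least $e^{-2q\beta}$. The covariance is at most half the change of $\langle\sigma_w\rangle$ caused by flipping $\sigma_y$.

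We use parameters $R$ and $\lambda$, to be chosen in Section \ref{induction}, and put
\[
D=100a,\qquad r=4R^2,\qquad\theta=e^{-10-\beta},\qquad n_L=\lfloor L/(20R)\rfloor .
\]
Throughout, $R$ exceeds a constant of the lattice, $\lambda\ge6r$, and $L$ is large \emph{in terms of $R$ and $\lambda$ only}.

Put $I^N(x,y)=v^N_{H_\Delta(x,y)}(y)$. Call a pair of sites $(x,y)$ \emph{$t$-clear} if all sites of $W$ within distance $t$ of $x$ lie in $H_\Delta(x,y)$. Thus every nearby wall is behind $x$, as seen from $y$. The hypothesis $(\mathrm H_N)$ is that, for every site $x$,
\begin{align}
\sum\{I^N(x,y):\ (x,y)\text{ is }L/4\text{-clear},\ d(x,y)\ge r\}&\le\theta e^{-2R},\label{H1}\\
\sum\{I^N(x,y):\ (x,y)\text{ is }\lambda\text{-clear},\ R\le d(x,y)\le2r\}&\le c_*\theta.\label{H2}
\end{align}
Here $c_*$ is a small constant of the lattice. In the next subsection we assume $(\mathrm H_N)$ and omit the index $N$.

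\subsection{Propagation along a geodesic}

Fix sites $x\ne y$, and let $\hat x_t$ be a site nearest to $x_t$. Say that $\gamma\in\Gamma$ \emph{obstructs} the time $t\le d(x,y)$ if some $w\in W_\gamma$ has $\pi(w)>t$ and $d(w,x_t)\le\lambda+a$. At most one geodesic can obstruct a given time.

\begin{lemma}\label{step}
(a) There is $\delta\ge e^{-Cr(1+\beta)}$, depending only on $r$ and $\beta$, such that $v_{H_t}(y)\le(1-\delta)v_{H_{t+D}}(y)$ whenever $t+D<d(x,y)$.

(b) There are weights $p(m,m')\ge0$ on pairs of sites, independent of $x,y$, with $\sum_{m'}p(m,m')\le\theta$ and the following property. For every unobstructed $t$ there is $s\in[t+R,t+2R]$ with $\kappa(H_t,H_s)\le p(\hat x_t,\hat x_s)$.
\end{lemma}

\begin{proof}
We first show that for every $t$ there is $s\in[t+10a,t+D]$ such that
\begin{equation}\label{tail}
\sum\{v_{H_t}(z):\ z\in\pin H_s,\ d(\hat x_s,z)\ge r\}\le\theta e^{-2R}.
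\end{equation}
Let $\gamma$ be the only geodesic of $\Gamma$ within distance $L/3$ of $x_t$, if there is one. The function $\pi$ is monotone along $\gamma$. Choose $s$ at distance at least $10a$ from both ends of the interval $\pi(\gamma)$. Let $z$ be as in (\ref{tail}), so that $s-a<\pi(z)\le s$.

If $|\pi(w)-s|\ge2a$, then by (G1) the segment $[w,z]$ passes within distance $4a$ of $\hat x_s$. Suppose instead that $w\in W_\gamma$ and $|\pi(w)-s|<2a$. Then $\pi(\gamma)$ contains $s\pm10a$, so by (G1) $\gamma$ passes within distance $2$ of both $x_{s-6a}$ and $x_{s+6a}$. The point of $\gamma$ nearest to $w$ lies between these two passages. Hence $d(w,\hat x_s)\le10a$.

By (G2), the two cases give $H_t\cup W_\gamma\subset H_\Delta(\hat x_s,z)$. So $(\hat x_s,z)$ is $L/4$-clear and $v_{H_t}(z)\le I(\hat x_s,z)$. Now (\ref{H1}) gives (\ref{tail}).

(a) In an $H_t$-system, let $B$ be the set of free sites of $\pin H_s$ within distance $r$ of $\hat x_s$. Then $|B|\le Cr$. Under both $\nu^+$ and $\nu^-$, the event that $\sigma=\sigma_\Gamma$ on $B$ has probability at least $2\delta:=(1+e^{2q\beta})^{-Cr}$. Conditioning on this event gives another $H_t$-system, of no larger size. By (\ref{tail}), its two measures are within distance $1/2$ on $\pin H_s$. Thus $\kappa(H_t,H_s)\le1-\delta$, and (V1), (V2) give the claim.

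(b) Apply (\ref{tail}) at the time $t+R$, and put $m=\hat x_t$, $m'=\hat x_s$. Then $R\le d(m,m')\le R+D+2a$. Let $z\in\pin H_s$ satisfy $d(m',z)<r$. Then $R\le d(m,z)\le2r$. By (G1) and (G2), we have $H_t\subset H_\Delta(m,z)$, and $[m,z]$ passes within distance $\Delta$ of $m'$. Since $t$ is unobstructed, $(m,z)$ is $\lambda$-clear.

We may therefore take
\[
p(m,m')=\theta e^{-2R}+\sum_zI(m,z)\qquad\text{if }R\le d(m,m')\le R+D+2a,
\]
and $p=0$ otherwise. The sum is over those $z$, counted in (\ref{H2}) for the site $m$, for which $[m,z]$ passes within distance $\Delta$ of $m'$. Each $z$ occurs for boundedly many $m'$. Hence $\sum_{m'}p(m,m')\le C\theta e^{-R}+Cc_*\theta\le\theta$.
\end{proof}

Given $t_0\ge0$, we define the \emph{itinerary} $t_0<t_1<\dots$ from $x$ to $y$. It stops as soon as $t_i\ge d(x,y)-2R$. Until then there are two kinds of steps.
\begin{itemize}
\item If $t_i$ is unobstructed, we make a \emph{free step}, to the time given by Lemma \ref{step}(b).
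\item If $\gamma$ obstructs $t_i$, let $t^*$ be the supremum of the times obstructed by $\gamma$. We make a \emph{wall step}, to $t_{i+1}=\min\{t^*+1,\ d(x,y)-2R\}$.
\end{itemize}
The point $x_{t^*}$ is within distance $\lambda+2a$ of $\gamma$. So no time in $(t^*,t^*+L/2+1]$ is obstructed, and any two wall steps are separated by at least $n_L$ free steps.

\begin{lemma}\label{sum}
There is $M\le e^{Cr(1+\beta)}$ with the following property. If the itinerary from $x$ to each site of a set $Y$ has at least $n$ free steps, then
\[
\sum_{y\in Y}v_{H_{t_0}(x,y)}(y)\le Ce^{t_0+2R}M\theta^{n/2}.
\]
The factor $M$ can be omitted if none of these itineraries makes a wall step before its first $n_L$ free steps.
\end{lemma}

\begin{proof}
Consider a wall step from $m=\hat x_{t_i}$ to $m'=\hat x_{t_{i+1}}$. Its geodesic $\gamma$ is the one nearest to $m$. Some $w\in W_\gamma$ has $\pi(w)\ge t_{i+1}-2$, so by (G1) the site $m'$ is within bounded distance of $[m,w]$. By thinness of triangles, $m'$ is within bounded distance of the union of $\gamma$ and the perpendicular from $m$ to $\gamma$. This leaves boundedly many choices for $m'$ in each unit annulus around $m$.

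By Lemma \ref{step}(a), the step contributes a factor at most $(1-\delta)^{\lfloor(d(m,m')-2a)/D\rfloor}$. The sum of these factors over the possible $m'$ is at most $M:=C/\delta$.

Now bound $v_{H_{t_0}}(y)$ by the product of the factors of all steps, and sum over the successive sites $\hat x_{t_i}$. There are at most $Ce^{t_0}$ choices for the first site, and at most $Ce^{2R}$ choices for $y$ given the last one. (The bound also covers the empty itineraries.) A given pattern of $f$ free steps and $g$ wall steps contributes at most $\theta^fM^g$, where $g\le1+f/n_L$.

For $L$ large in terms of $R$ we have $M\le\theta^{-n_L/4}$, whatever $\beta$ is. So the contribution is at most $M\theta^{3f/4}$. There are at most $2^{f+1}$ patterns with $f$ free steps, and $\sum_{f\ge n}2^{f+1}\theta^{3f/4}\le3\theta^{n/2}$. In the last case of the lemma, $g\le f/n_L$.
\end{proof}

\subsection{Induction on the size}\label{induction}

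\begin{lemma}\label{all}
For each $\beta\ge\beta_1$ there are $R$ and $\lambda$, bounded in terms of $\beta_1$, such that $(\mathrm H_N)$ holds for all $N$ if $L$ is large in terms of $R$ and $\lambda$.
\end{lemma}

\begin{proof}
Take $\beta_0>\beta_1$ so large that Lemma \ref{cold} holds with $c\beta_0\ge2$. For $\beta\ge\beta_0$, choose a fixed $R$ so large that the bound of that lemma satisfies
\begin{equation}\label{Rcold}
\sum_{y:\,d(o,y)\ge R}e^{-c\beta(d(o,y)-2\Delta-C)}\le c_*\theta/3,
\end{equation}
and take $\lambda=6r$. For $\beta\in[\beta_1,\beta_0]$, choose $R$ so that
\begin{equation}\label{Rwarm}
\sum_{y:\,R\le d(o,y)\le2r}u_{H_{2\Delta}(o,y)}(y)\le c_*\theta/3.
\end{equation}
By Corollary \ref{pure}, one among boundedly many disjoint annuli will do, so $R$ is bounded. In this case $\lambda$ is chosen below.

The hypothesis $(\mathrm H_0)$ is trivial. Assume $(\mathrm H_N)$.

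\textbf{The bound (\ref{H1}).} By (V1), $I^{N+1}(x,y)\le v^N_{H_{\Delta+a}(x,y)}(y)$. If $(x,y)$ is $L/4$-clear, no time in $[\Delta+a,L/5]$ is obstructed. So no wall step comes before $n_L$ free steps. If also $d(x,y)\ge r$, there are at least $2R-2$ free steps. Lemma \ref{sum} bounds the sum by $Ce^{2R}\theta^{R-1}\le\theta e^{-2R}$.

\textbf{The bound (\ref{H2}).} Let $(x,y)$ be $\lambda$-clear, with $R\le d(x,y)\le2r$. There are at most $Ce^{2r}$ such $y$, and none of them is in $W$. Put $S=H_\Delta(x,y)$ and $S'=H_{2\Delta}(x,y)$, and take an $S$-system of size at most $N+1$. We shall \emph{reset} sites $w\in W\setminus S'$, that is, freeze them one by one to their values in $\sigma_\Gamma$.

Such a site satisfies $d(x,w)>\lambda$. By (G1) and (G2), the half-plane $H_{3r}(x,w)$ contains $S\cup\{y\}$ and all its neighbors. By (V3) and (V1), resetting $w$ changes $\frac12[\nu^+(\sigma_y)-\nu^-(\sigma_y)]$ by at most
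\begin{equation}\label{reset}
2e^{2q\beta}v^N_{H_{3r}(x,w)}(w).
\end{equation}

Let $\gamma$ be a geodesic of $\Gamma$ nearest to $x$. The others are at distance at least $L/2$ from $x$. We first reset their walls outside $S'$. The itinerary to a site $w$ of such a wall has at least $n_L$ free steps. Indeed, if it has no wall step for $\gamma$, it covers $[3r,L/3]$ by free steps. If it has one, then $x_{t^*}$ is near $\gamma$, hence far from $w$, and $n_L$ free steps follow. By Lemma \ref{sum}, the total error, summed also over $y$, is at most
\[
Ce^{2q\beta+5r+2R}M\theta^{n_L/2}\le c_*\theta/3.
\]
The last inequality holds for $L$ large in terms of $R$, whatever $\beta$ is. It remains to deal with $\gamma$.

\textbf{Case $\beta\le\beta_0$.} We reset $W_\gamma\setminus S'$ as well. This set has boundedly many sites in each unit annulus around $x$. By (\ref{reset}) and Lemma \ref{step}(a), the total error is at most
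\[
Ce^{2q\beta+2r}\sum_{j\ge\lambda-1}(1-\delta)^{(j-3r)/D-1}.
\]
Since $\delta$ does not depend on $\lambda$, this is at most $c_*\theta/3$ for $\lambda$ large in terms of $R$ and $\beta_0$.

Now enlarge $S$ to $S'$. No free site is left in a wall. Hence the free sites connected to $y$ lie in one component of $\mathcal L\setminus\Gamma$, and their frozen neighbors outside $S'$ all have the sign $\sigma_\Gamma(y)$. By spin-flip symmetry the influence on $y$ is at most $u_{S'}(y)$. We conclude by (\ref{Rwarm}).

\textbf{Case $\beta\ge\beta_0$.} Clearness gives $d(y,W_\gamma)\ge d(x,y)-\Delta$. So $W_\gamma$ lies in a half-plane $P$ at distance at least $d(x,y)-2\Delta$ from $y$. Enlarge $S$ to $S'\cup P$. As before, the influence on $y$ is now at most $u_{S'\cup P}(y)$. We conclude by Lemma \ref{cold} and (\ref{Rcold}).
\end{proof}

\subsection{Purity and rigidity}

\begin{proof}[Proof of Theorem \ref{main}]
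By Lemma \ref{all}, the bounds of Lemma \ref{sum} hold for every $v^N$. A finite set $S$ lies in $H_{t_0}(o,y)$ for all $y\ne o$ once $t_0$ is large. Letting $N\to\infty$ gives
\begin{equation}\label{summable}
\sum_yv_S(y)<\infty\qquad\text{for every finite }S.
\end{equation}

\textbf{1.} Let $\Lambda,\Lambda'$ contain the disc of radius $n$ around $o$, and give each a boundary condition equal to $\sigma_\Gamma$ outside $W$. We pass from the box $\Lambda\cup\Lambda'$ to either of them by freezing or changing one spin at a time, outside that disc. The two measures with $\sigma_w=\pm$ are stochastically ordered. So by (V3), the two states differ on a fixed finite set $S$ by at most
\[
2e^{2q\beta}\sum_{x\in S}\ \sum_{w:\,d(o,w)>n}v_{\{x\}}(w)
\]
in total variation. This tends to $0$ by (\ref{summable}).

\textbf{2.} Let $S$ be finite. Every conditional measure $\mu_\Gamma(\cdot\mid\sigma_S=\eta)$ lies stochastically between those with $\eta\equiv-$ and $\eta\equiv+$. By (\ref{summable}), a monotone coupling with either of them has finitely many disagreements almost surely. So all these measures agree on tail events. Each tail event is thus independent of all local events, and has probability $0$ or $1$. Tail triviality is equivalent to extremality.

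\textbf{3.} Let $\sigma_\Gamma(x)=+$. We may assume $x\in\Lambda$ and $d(x,\Gamma)>\rho$. Resetting all sites of $W\cap\Lambda$ turns the mean of $\sigma_x$ into $\mu^+_{\Lambda\setminus W}(\sigma_x)\ge\mu_\Lambda^+(\sigma_x)$. Hence (V3) gives
\[
0\le\mu_\Lambda^+(\sigma_x)-\mu_\Lambda^{\sigma_\Gamma}(\sigma_x)\le2e^{2q\beta}\sum_{w\in W}v_{\{x\}}(w).
\]
Every itinerary from $x$ to $W$, with $t_0=0$, has at least $(d(x,\Gamma)-\lambda-2a)/(2R)-1$ free steps. Lemma \ref{sum} gives the claim, with $c_1$ and $\rho$ depending only on the bounds for $R$ and $\lambda$.

\textbf{4.} We have $m^*(\beta)\ge m^*(\beta_1)>0$. So by part 3 there is $\rho'$ such that $\mu_\Gamma(\sigma_x)$ has the sign $\sigma_\Gamma(x)$ whenever $d(x,\Gamma)\ge\rho'$. Since $\rho'$ does not depend on $L$, we may assume $L>6(\rho'+a)$.

Suppose $\gamma\in\Gamma\setminus\Gamma'$. The closed $2(\rho'+a)$-neighborhoods of the geodesics of $\Gamma'$ are disjoint, and none of them contains $\gamma$. So some point of $\gamma$ lies outside them all. Near it there are two sites on opposite sides of $\gamma$, at distance at least $\rho'$ from both families. They have opposite signs in $\sigma_\Gamma$ and equal signs in $\sigma_{\Gamma'}$. Thus $\mu_\Gamma\ne\mu_{\Gamma'}$. The case of one family with opposite signs is immediate. Distinct extremal states are mutually singular.
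\end{proof}

For finitely many interfaces no separation is needed.

\begin{corollary}\label{finite}
Let $\beta>\beta_c$, and let $\Gamma$ be a finite signed family of disjoint geodesics with distinct endpoints. Then parts 1 and 2 of Theorem \ref{main} hold. In particular, every Series--Sinai state is a true limit and is extremal.
\end{corollary}

\begin{proof}
Only (\ref{summable}) is needed. Each point of the absolute has a half-plane $P$ around it which misses $S$ and meets at most one wall. Inside $P$ the boundary condition is that of a family $\Gamma'$ with at most one geodesic. For $y$ in a smaller half-plane around that point, (G1) and (G2) give $V\setminus P\subset H_{t_0}(o,y)$, with $t_0$ fixed. So $v_S(y)$ is at most $v_{H_{t_0}(o,y)}(y)$ computed for $\Gamma'$, which is summable. Finitely many of the smaller half-planes cover all but finitely many sites.
\end{proof}

\section{Foliated boundary conditions near the critical point}

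For every $L$ there are $L$-separated families of positive density, meaning that all points of the plane are within a bounded distance of the family. Examples are the families of \cite{GRS}, or the lifts of a short simple closed geodesic on a closed hyperbolic surface. The next theorem therefore shows that the distance $L$ of Theorem \ref{main} must diverge as $\beta_1\downarrow\beta_c$. We do not determine the rate.

\begin{theorem}\label{converse}
For every $b$ there is $\varepsilon>0$ with the following property. Let $\Gamma$ be $3a$-separated, with $d(z,\Gamma)\le b$ for all $z\in\mathcal L$, and let $\beta_c<\beta<\beta_c+\varepsilon$. Then $\mu_\Lambda^{\sigma_\Gamma}$ converges to the $(+)$-state along one sequence of boxes $\Lambda\uparrow V$, and to the $(-)$-state along another.
\end{theorem}

\begin{proof}
Let $\Omega$ be the closure of a component of $\mathcal L\setminus\Gamma$, and let $x\in\Omega$ be a site. We first show that, for $\beta_c/2\le\beta<\beta_c$,
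\begin{equation}\label{region}
\sum_{y\in\Omega}\langle\sigma_x\sigma_y\rangle\le C(b).
\end{equation}
For $y\in\Omega$, take the outer normal at the nearest boundary point of $\Omega$. Let $P_y$ be the half-plane beyond the perpendicular to this normal at distance $1$ from $\Omega$. As in Lemma \ref{exposed}, $P_y$ and $P_{y'}$ are disjoint if $d(y,y')>2b+4$.

Let $P^*$ be the closure of $\mathcal L\setminus P_x$. After $x$ is moved to $o$, it lies in one of finitely many half-planes, depending only on $b$. So Lemma \ref{basic}(b) gives $g_y\in T$ with $g_yP^*\subset P_y$ and $d(g_yx,y)\le C(b)$.

Let $Y\subset\Omega$ be a set of sites at distance more than $2b+4$ from each other and from $x$. The half-planes $P_y$, $y\in Y$, are disjoint, lie in $P^*$, and miss $x$. Hence different words give different sites $g_{y_1}\cdots g_{y_k}x$. By Griffiths' inequality,
\[
\sum_k\Big(\sum_{y\in Y}\langle\sigma_x\sigma_{g_yx}\rangle\Big)^k\le\chi(\beta)<\infty.
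\]
So the inner sum is less than $1$. Boundedly many such sets $Y$ cover all but boundedly many sites of $\Omega$, and (\ref{region}) follows.

Let $V_-=\{\sigma_\Gamma=-\}$. Each connected component of this graph lies in one region $\Omega$. For a finite set $B$ with $x\in B\subset V_-$, the Simon--Lieb inequality, in the form of \cite{DT}, reads
\[
m_{V_-}(x)\le\varphi(B)\sup_zm_{V_-}(z),\qquad\varphi(B)=\beta\sum_{y\in B,\ z\in V_-\setminus B,\ y\sim z}\langle\sigma_x\sigma_y\rangle_B,
\]
with free boundary conditions in $B$. Let $B_j$ be the balls around $x$ in the graph $V_-$. By (\ref{region}) and continuity in finite volume, $\sum_j\varphi(B_j)\le C(b)$ at $\beta_c$. So $\varphi(B_j)\le1/4$ for some $j\le j_0(b)$. Only finitely many shapes of such balls occur. Hence $\varphi(B_j)\le1/2$ for $\beta\le\beta_c+\varepsilon(b)$, and then $m_{V_-}\equiv0$. The Gibbs state on $V_-$ is thus unique, and it stays unique when finitely many sites are added.

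Take discs $B\subset B'$, and put $\Lambda=B\cup(V_-\cap B')$. The boundary condition $\sigma_\Gamma$ equals $-$ only on $V_-\setminus B'$. Use (\ref{leb}) to switch off the field produced by the remaining, positive, boundary spins. For $x\in B$ this gives
\[
\limsup_{B'\uparrow\mathcal L}\left[\mu_\Lambda^+(\sigma_x)-\mu_\Lambda^{\sigma_\Gamma}(\sigma_x)\right]\le2m_{V_-\cup B}(x)=0.
\]
Let $B$ grow, with $B'$ growing fast enough. Since $\mu_\Lambda^{\sigma_\Gamma}$ is dominated by $\mu_\Lambda^+$, the limit is the $(+)$-state. Exchanging the signs gives the $(-)$-state.
\end{proof}

\section{Cayley graphs of cocompact groups}

Series and Sinai work on the Cayley graph of a discrete cocompact group $T$ of isometries of $\mathcal L$, with the site $g$ placed at $gz$ for some point $z$. All our results hold there too, for any finite symmetric generating set $\Sigma$, with $q$ standing for the degree. We have not used planarity, and the regularity of the tessellation entered only in the proof of Lemma \ref{basic}(a). That proof needs, at each site and for each direction, an edge making a uniformly acute angle with it.

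We obtain this by moving $z$ to a minimum of $\sum_{s\in\Sigma}\cosh d(z,sz)$. A minimum exists because $T$ fixes no point of the absolute. The move displaces all sites by the same distance, so it alters $\sigma_\Gamma$ only near $\Gamma$. This is harmless if $a$ is taken large enough. Boundedly many sites may now share a position; the line through $x$ and $y$ is needed only when their positions differ.

At the minimum, the unit vectors $e_s$ pointing from $z$ to those $sz$ which differ from $z$ satisfy $\sum_s\sinh d(z,sz)\,e_s=0$. Let $T_0$ be the finite group generated by the generators which fix $z$. The vectors $he_s$, $h\in T_0$, span the tangent plane, since otherwise $T$ would preserve a geodesic. They also have a vanishing combination with positive coefficients. So each direction makes a uniformly acute angle with one of them. The corresponding edge is reached after at most $|T_0|$ edges of zero length, and Lemma \ref{basic}(a) follows as before.

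\end{document}
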